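# Multicell Cooperative Beamforming for Sum Rate Maximization: Tight Approximability with and without Rate Outage Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted sum rate maximization by linear beamforming is usually handled by local methods, which give no guarantee on the attained rate. This paper determines, up to a constant factor, how well the problem can be approximated in polynomial time in the multiuser downlink, with one base station or several cooperating ones under individual power budgets. Let $n$ be the smaller of the number of antennas and the number of users. We give a deterministic algorithm with approximation ratio $O(\log n)$ for all channels and weights. We also prove that a ratio $c\log n$ is NP-hard to achieve for some $c>0$, even with one base station and equal weights. For equal weights, the algorithm attains an $\Omega(1/\log\log\mathrm{SNR})$ fraction of the sum capacity, whatever the size of the network, and this order is optimal. The threshold $\Theta(\log n)$ also holds under rate outage constraints, when the transmitters know only channel covariance matrices of bounded rank.

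## I. Introduction

Base stations (BSs) that share a frequency band can manage interference in two ways [3]. In coordinated beamforming (CoBF), each BS sends only its own data and the beams are designed jointly. In cooperative beamforming, the BSs also share data and act as one antenna array. The second model contains the ordinary single-cell multiuser downlink. In both, a basic design task is weighted sum rate maximization (SRM).

For CoBF with perfect channel state information (CSI), SRM is NP-hard [4], [5]. Li, Chang and Chi [1] proved that it remains NP-hard when only channel distribution information (CDI) is available and the rates are subject to outage constraints. They concluded that approximation methods are needed, and developed such methods in [2]. NP-hardness leaves open how close to the optimum an efficient method can come. For CoBF, a standard reduction rules out any substantial worst-case guarantee (see Remark 3).

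Much less is known about the cooperative downlink. The weighted minimum mean-square error method [6], [7], whose acceleration is still being studied [8], finds stationary points, as do the methods of [2]. Zero forcing with user selection is asymptotically optimal for independent Rayleigh channels and many users [11]. For arbitrary channels under a sum power constraint, serving the best single user attains a $1/n$ fraction of the sum capacity [10]. The related admission control problem is NP-hard [12]. Logarithmic ratios are known for single-antenna links with geometric path loss [13], but those arguments depend on the geometry. For downlink SRM, we know of no earlier polynomial-time ratio of smaller order than $n$, and of no earlier superconstant hardness.

This paper closes the gap at $\Theta(\log n)$. The algorithm bounds the contribution of each utility scale by a convex program. It rounds that program either to a zero-forcing solution or to one that tolerates interference. The hardness proof builds a channel from evaluations of vector polynomials. In this channel, logarithmically many power scales can be exploited together if a given graph has a small vertex cover, and essentially only a constant number can be exploited otherwise.

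Several ingredients come from other areas. Grouping by scale, and hard instances made of equally valuable scales, are familiar from pricing and unique coverage [14], [15]. We use restricted invertibility [16], [17], which was combined with convex duality in [18]. We also use the semidefinite program (SDP) for quantum state discrimination [19], Sato's bound [20], and the Wronskian argument for subspace designs [21].

**Synopsis:** Section II formulates the problems. Section III gives the algorithm and compares its rate with capacity. Section IV proves the hardness results, and Section V concludes.

**Notation:** Rates are in nats. We write $A\succeq B$ if $A-B$ is positive semidefinite, and $A\succ B$ if it is positive definite. The Euclidean and spectral norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. We use $0/0=0$, and often the inequality $\ln(1+\theta x)\ge\theta\ln(1+x)$ for $x\ge0$ and $0\le\theta\le1$.

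## II. System Model and Problem Statement

The BSs have $N$ antennas in total and serve $K$ single-antenna users. Put $n=\min\{N,K\}$. User $k$ has channel $h_k\in\mathbb C^N$, beamformer $w_k\in\mathbb C^N$, weight $\alpha_k>0$ and unit noise power. With Gaussian signaling and single-user detection, its rate is

$$r_k=\ln\Big(1+\frac{|h_k^Hw_k|^2}{1+\sum_{l\ne k}|h_k^Hw_l|^2}\Big).$$

The transmit covariance $X=\sum_kw_kw_k^H$ must belong to

$$\mathcal C=\{X\succeq0:\ \mathrm{Tr}(X_{[m]})\le P_m\text{ for every BS }m\},$$

where $X_{[m]}$ is the diagonal block of BS $m$ and $P_m>0$.

To treat CSI and CDI together, let $Q_k\succeq0$ have rank at most $r$, and define

$$\gamma_k=\frac{w_k^HQ_kw_k}{1+\sum_{l\ne k}w_l^HQ_kw_l},\qquad R_k=\ln(1+\gamma_k).$$

The SRM problem is

$$\mathrm{OPT}=\max_{w_1,\dots,w_K}\ \sum_k\alpha_kR_k\quad\text{s.t.}\quad\sum_kw_kw_k^H\in\mathcal C.\tag{1}$$

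Perfect CSI is the case $Q_k=h_kh_k^H$, so that $r=1$. All input data are rational.

With CDI only, $h_k\sim\mathcal{CN}(0,Q_k)$. Following [1], let $R_k^{\rm out}$ be the largest $R$ with $\Pr\{r_k<R\}\le\epsilon_k$. We assume $\epsilon_0\le\epsilon_k\le1/2$ for a constant $\epsilon_0>0$. The outage constrained SRM problem is

$$\max_{w_1,\dots,w_K}\ \sum_k\alpha_kR_k^{\rm out}\quad\text{s.t.}\quad\sum_kw_kw_k^H\in\mathcal C.\tag{2}$$

**Lemma 1.** *For all beamformers, $(\epsilon_0^2/4)R_k\le R_k^{\rm out}\le100R_k$.*

*Proof:* See Appendix A. ∎

Approximation ratios and hardness gaps therefore pass from (1) to (2) with a constant loss, and we only analyze (1). Besides $n$ and $r$, the bounds involve

$$\Gamma_k=\max_{X\in\mathcal C}\mathrm{Tr}(Q_kX),\quad\Gamma=\max_k\Gamma_k,\quad L=1+\ln(1+\Gamma),\quad\Delta=\frac{\max_k\alpha_k}{\min_k\alpha_k}.$$

Under perfect CSI, $\Gamma$ is the largest single-user signal-to-noise ratio (SNR). Table I collects the results.

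**Table I. Best polynomial-time approximation ratios, assuming P ≠ NP**

| Model | Perfect CSI | CDI with outage constraints, fixed $r$ |
|---|---|---|
| Cooperation, in terms of size (Theorems 1, 3) | $\Theta(\log n)$ | $\Theta(\log n)$ |
| Cooperation, equal weights, in terms of SNR (Theorems 1, 3) | $\Theta(\log\log\Gamma)$ | $\Theta(\log\log\Gamma)$ |
| CoBF (Remark 3) | at least $K^{1-\varepsilon}$ | at least $K^{1-\varepsilon}$ |

## III. Approximation Algorithm for the SRM Problem

**Theorem 1.** *Problems (1) and (2) can be approximated in polynomial time within a factor*

$$O\big(r^2\log(2\min\{rn,\ \Delta L\})\big).$$

*For $r=1$ the algorithm is deterministic. For $r>1$ it always meets this bound and runs in expected polynomial time.*

With perfect CSI the ratio is thus $O(\log n)$ at every SNR. When the SNR and the spread of the weights are bounded, it is a constant, independent of the numbers of BSs, antennas and users.

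### A. A Convex Bound for One Utility Scale

For beamformers with covariance $X$, write

$$s_k=w_k^HQ_kw_k,\qquad T_k=\mathrm{Tr}(Q_kX),\qquad y_k=\frac{s_k}{1+T_k}=1-e^{-R_k}.$$

Then

$$y_k\le R_k\le(1+R_k)y_k,\qquad e^{R_k}\le1+T_k,\qquad1+R_k\le L.\tag{3}$$

We need three elementary facts. First, for $Q\succeq0$ and $Y\succ0$,

$$w^HQw\le\mathrm{Tr}(QY)\,w^HY^{-1}w.\tag{4}$$

Second, if the ranges of the matrices $F_k\succeq0$ lie in a subspace $\mathcal V$, then

$$\sum_k\frac{w_k^HF_kw_k}{\mathrm{Tr}(F_kX)}\le\dim\mathcal V.\tag{5}$$

To see this, project the $w_k$ onto $\mathcal V$, apply (4) with $Y$ equal to their covariance plus $\theta I$, and let $\theta\to0$. In particular, $\sum_ky_k\le n$.

Third, for any $W\succeq0$ there is a vector $w$ with

$$ww^H\preceq W,\qquad w^HQ_kw\ge\mathrm{Tr}(Q_kW)/r.\tag{6}$$

Take $w=W^{1/2}\xi$, where $\xi$ is a unit principal eigenvector of $W^{1/2}Q_kW^{1/2}$.

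Let $\tau$ be an integer power of two. Put $\rho_k=\tau/\alpha_k$ and $\mathcal K_\tau=\{k:1/2<\rho_k\le L\}$, and define

$$\varphi_\tau(X)=\inf\big\{\mathrm{Tr}\big(X(B+X)^{-1}\big):\ B\succ0,\ \mathrm{Tr}(Q_kB)\le e^{\rho_k}\ \ \forall k\in\mathcal K_\tau\big\}.\tag{7}$$

The objective equals $N-\mathrm{Tr}(B(B+X)^{-1})$, which is concave in $X$. Hence $\varphi_\tau$ is concave. For $X\succ0$ it can be evaluated by an SDP.

Given feasible beamformers, set $u_k=\alpha_k(1+R_k)$. We say that user $k$ has *scale* $\tau$ if $\tau\le u_k<2\tau$.

**Lemma 2.** *The users of scale $\tau$ belong to $\mathcal K_\tau$ and contribute at most $8\tau\varphi_\tau(X)$ to the weighted sum rate.*

*Proof:* Such a user has $\rho_k\le1+R_k<2\rho_k$. Thus $k\in\mathcal K_\tau$, and $e^{\rho_k}\le e(1+T_k)$ by (3). For any $B$ feasible in (7), inequality (4) gives

$$s_k\le(e^{\rho_k}+T_k)\,w_k^H(B+X)^{-1}w_k\le4(1+T_k)\,w_k^H(B+X)^{-1}w_k.$$

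So the $y_k$ of these users sum to at most $4\varphi_\tau(X)$. Finally, $\alpha_kR_k\le u_ky_k\le2\tau y_k$. ∎

### B. Rounding the Bound

The next lemma finds a subspace outside which all channels are weak, together with a proportional number of users that can be served without interference.

**Lemma 3.** *Given $F_k\succeq0$ of rank at most $r$, one can compute a subspace $\mathcal E$, a set $\mathcal T$ of users, and vectors $w_k$, $k\in\mathcal T$, such that:*

1. *$\mathrm{Tr}(F_k\Pi)\le1$ for all $k$, where $\Pi$ is the orthogonal projection onto $\mathcal E^\perp$;*
2. *$|\mathcal T|\ge\dim\mathcal E/(1024r)$ and $\sum_{k\in\mathcal T}w_kw_k^H\preceq I$;*
3. *$w_k^HF_kw_k\ge1/(256r)$ for $k\in\mathcal T$, and $w_l^HF_kw_l=0$ for distinct $k,l\in\mathcal T$.*

*This takes deterministic polynomial time for $r=1$ and expected polynomial time otherwise.*

*Proof:* See Appendix B. ∎

**Lemma 4.** *Given $\tau$ and a positive definite $X\in\mathcal C$, one can compute, within the same time bounds, feasible beamformers with weighted sum rate at least $2^{-20}r^{-2}\tau\varphi_\tau(X)$.*

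*Proof:* We construct beamformers whose covariance is at most $X$, so that all power budgets hold at once. Replace $Q_k$ by $X^{1/2}Q_kX^{1/2}$, $w_k$ by $X^{-1/2}w_k$, and $B$ by $X^{-1/2}BX^{-1/2}$. This preserves the rates and the value of (7), so we may assume $X=I$. Only users in $\mathcal K_\tau$ are served.

*First candidate.* Apply Lemma 3 to $F_k=e^{-\rho_k/2}Q_k$ and use its beamformers. Every $k\in\mathcal T$ has

$$\alpha_kR_k\ge\alpha_k\ln\Big(1+\frac{e^{\rho_k/2}}{256r}\Big)\ge\frac{\tau}{512r}.$$

The value $V_1$ of this candidate therefore satisfies $\tau\dim\mathcal E\le2^{19}r^2V_1$.

*Second candidate.* Solve the SDP

$$\omega=\max\Big\{\sum_ke^{-\rho_k}\mathrm{Tr}(Q_kW_k):\ W_k\succeq0,\ \sum_kW_k\preceq\Pi\Big\},\tag{8}$$

and obtain $w_k$ from $W_k$ by (6). Then $T_k\le\mathrm{Tr}(Q_k\Pi)\le e^{\rho_k/2}$. Since $e^{\rho/2}\ge\rho$ for all $\rho$,

$$\alpha_kR_k\ge\frac{\tau}{\rho_k}\cdot\frac{s_k}{2e^{\rho_k/2}}\ge\frac\tau2e^{-\rho_k}s_k.$$

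The value $V_2$ of this candidate therefore satisfies $\tau\omega\le2rV_2$.

*Comparison with (7).* Problem (8) is strictly feasible as an SDP on $\mathcal E^\perp$. By duality, there is an operator $\Lambda\succeq0$ on $\mathcal E^\perp$ with

$$\mathrm{Tr}\,\Lambda=\omega,\qquad\Lambda\succeq e^{-\rho_k}\Pi Q_k\Pi\quad\text{for all }k\in\mathcal K_\tau.$$

For $\theta>0$, let $B$ be zero on $\mathcal E$ and equal to $r^{-1}(\Lambda+\theta I)^{-1}$ on $\mathcal E^\perp$. The matrix $B^{1/2}Q_kB^{1/2}$ has at most $r$ nonzero eigenvalues, each less than $e^{\rho_k}/r$. Hence $B$ becomes feasible in (7) after a small multiple of $I$ is added. Letting $\theta\to0$ gives $\varphi_\tau(X)\le\dim\mathcal E+r\omega$. Consequently,

$$\tau\varphi_\tau(X)\le2^{19}r^2V_1+2r^2V_2,$$

and the better candidate has the claimed value. ∎

### C. Proof of Theorem 1

Call user $k$ *weak* if $\Gamma_k\le1$.

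**Algorithm 1**

1. Maximize $\sum_{k\text{ weak}}\alpha_k\mathrm{Tr}(Q_kW_k)$ subject to $W_k\succeq0$ and $\sum_kW_k\in\mathcal C$. Obtain a candidate by (6).
2. For every $\tau$ with $\mathcal K_\tau\ne\emptyset$, find a positive definite $X_\tau\in\mathcal C$ with $\varphi_\tau(X_\tau)\ge\frac12\max_{\mathcal C}\varphi_\tau$. Obtain a candidate by Lemma 4.
3. Output the best candidate.

There are polynomially many values of $\tau$. In step 2, one may average a maximizer of the concave function $\varphi_\tau$ with any positive definite point of $\mathcal C$.

Let $V$ be the value of the output. Lemma 4 gives

$$\tau\varphi_\tau(X)\le2^{21}r^2V\tag{9}$$

for every $X\in\mathcal C$ and every $\tau$ used in step 2.

Fix an optimal solution. By Lemma 2 and (9), the users of each scale contribute at most $2^{24}r^2V$. Since $\min_l\alpha_l\le u_k\le L\max_l\alpha_l$, there are $O(\log(2\Delta L))$ scales. This proves one of the two bounds.

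For the other bound, divide the users into three groups.

- **Weak users.** Since $R_k\le s_k$, their contribution is at most the value of the SDP in step 1. The candidate from that step has $T_k\le1$, and hence $R_k\ge\mathrm{Tr}(Q_kW_k)/(2r)$, for every weak user. So this group contributes at most $2rV$.
- **Other users with $u_k<\mathrm{OPT}/(2n)$.** They contribute at most $\mathrm{OPT}/2$, because $\alpha_kR_k\le u_ky_k$ and $\sum_ky_k\le n$.
- **The remaining users.** Serving such a user alone and using (6) shows that $\mathrm{OPT}\ge\alpha_k\ln(1+1/r)\ge\alpha_k/(2r)$. Thus $\mathrm{OPT}/(2n)\le u_k\le(2r+1)\mathrm{OPT}$, and these users occupy $O(\log(2rn))$ scales.

It follows that $\mathrm{OPT}/2\le2rV+O(r^2\log(2rn))V$. ∎

**Remark 1.** We have treated the convex programs as solved exactly. The ellipsoid method [22] solves them to exponentially small error in polynomial time, and such errors affect only the constants. The variable in (7) may be bounded for this purpose. Replacing $B$ by $(B^{-1}+\theta I)^{-1}$ preserves feasibility and raises the objective by at most $\theta\,\mathrm{Tr}\,X$. The constants have not been optimized. Any monotone local method started from the output retains the guarantee.

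### D. Comparison with the Sum Capacity

For equal weights, the guarantee holds even against nonlinear schemes such as dirty paper coding.

**Theorem 2.** *With perfect CSI and $\alpha_k=1$ for all $k$, the sum capacity under the constraint $\mathcal C$ is at most $O(\log(2L))$ times the sum rate found by Algorithm 1.*

*Proof:* Consider a sequence of reliable codes. Along a subsequence, their average input covariances converge to some $X\in\mathcal C$.

Suppose that $B\succ0$ satisfies $h_k^HBh_k\le1$ for all $k$. A receiver that observes the channel input in $\mathcal{CN}(0,B)$ noise can simulate the output of each user, and so can decode all messages. As in [20], the sum rate is at most $\sum_i\ln(1+\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $B^{-1}X$.

Let $\tau^*$ be the least power of two exceeding $L$. By (9), for each $\tau=1,2,4,\dots,\tau^*/2$ there is $B_\tau\succ0$ with

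$$h_k^HB_\tau h_k\le e^\tau\ \ \forall k,\qquad\mathrm{Tr}\big(X(B_\tau+X)^{-1}\big)\le2^{22}V/\tau.$$

For small $\theta>0$, the matrix $B_{\tau^*}=X+\theta I$ also satisfies the first condition. Take $B=\sum_{\tau\le\tau^*}e^{-2\tau}B_\tau$. Then $h_k^HBh_k\le\sum_\tau e^{-\tau}<1$. Since $e^{2\tau}B\succeq B_\tau$, we have $\lambda_i\le e^{2\tau^*}$ and

$$\sum_i\frac{\tau\lambda_i}{e^{2\tau}+\lambda_i}\le2^{22}V\qquad(\tau<\tau^*).$$

For $0\le\lambda\le e^{2\tau^*}$,

$$\ln(1+\lambda)\le15\sum_{\tau<\tau^*}\frac{\tau\lambda}{e^{2\tau}+\lambda}.$$

Indeed, the term $\tau=1$ suffices if $\lambda\le e^2$. Otherwise the term with $e^{2\tau}<\lambda\le e^{4\tau}$ suffices. Summing over the eigenvalues bounds the sum rate by $15\cdot2^{22}V\log_2\tau^*$. ∎

## IV. Complexity Analysis for the SRM Problem

We first show that Theorem 1 is tight for each fixed $r$. We then show that no constant ratio is possible even when all data are polynomially bounded.

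### A. Logarithmic Hardness with Equal Weights

**Theorem 3.** *There is a constant $c>0$ such that approximating problem (1) or (2) within a factor $c\log n$ is NP-hard. This holds for one BS, $r=1$, equal weights, and instances with $\log L=O(\log n)$.*

The last condition shows that the bound in terms of the SNR is tight as well. The proof starts from the following gap problem.

**Lemma 5.** *There is a constant $\eta\in(0,1)$ with the following property. From a 3-SAT formula one can compute in polynomial time integers $\ell,d,M$ and lists $\mathcal B_0,\dots,\mathcal B_{M-1}$, each consisting of $2^\ell$ vectors in $\mathbb Z^d$. Here $d,M\le2^{O(\ell)}$, and:*

- *If the formula is satisfiable, some subspace $\mathcal U\subset\mathbb R^d$ of dimension at most $(1-\eta)d$ contains a vector from every list.*
- *Otherwise, for every prime $q>M$ and every nonzero $u\in\mathbb F_q^d$, at most $\delta M$ lists contain a vector $b$ with $b^Tu=0$ in $\mathbb F_q$, where $\delta=2/(\eta\ell)$.*

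*Proof:* See Appendix C. ∎

*Proof of Theorem 3:*

**Construction.** Put $C_0=M2^\ell$ and $C_j=2^jC_0$. Choose a prime $q\in(C_\ell,2C_\ell]$.

There are $N=dC_\ell$ antennas, indexed by pairs $(i,a)$ with $0\le i<C_\ell$ and $1\le a\le d$. The *level* of an antenna is the least $j\ge0$ with $i<C_j$. We identify a vector $p\in\mathbb C^N$ with the vector polynomial $p(z)=\sum_ip_iz^i$, where $p_i=(p_{i,a})_a\in\mathbb C^d$.

There is one user for each antenna $(i,a)$ and each entry of the list $\mathcal B_{i\bmod M}$. Thus $K=2^\ell N$ and $n=N$. For user $k\in\{1,\dots,K\}$, call this antenna $(i_k,a_k)$ its *home*, and call the list entry $b_k$.

Number the entries of all the lists from $1$ to $C_0$, and let $\sigma_k$ be the number of the entry $b_k$. The integers $\zeta_k=\sigma_k+qk$ are distinct. Define

$$g_k(p)=b_k^Tp(\zeta_k)+p_{i_k,a_k}.\tag{10}$$

Let $G$ be the $K\times N$ integer matrix of these functionals. By Hadamard's inequality, we can compute an integer $\Theta\ge K$ of polynomial bit length that bounds the absolute values of all minors of $G$. Set

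$$Z=(5\Theta)^{8K},\qquad A_j=Z^{2^{\ell-j}}.$$

Let $D$ be the diagonal matrix with entry $A_j$ at each antenna of level $j$. The channels are defined by $h_k^Hw=g_k(Dw)$. All weights and the total power budget equal $1$.

The instance has polynomial size. Moreover, $\log n=\Theta(\ell)$ and $\log L=O(\ell)$. Writing $\Phi=C_\ell\ln Z$, we have

$$\ln A_j=\Phi/C_j.\tag{11}$$

**Satisfiable case.** The space $\mathcal U^\perp$ has a basis $\{u_a\}_{a\in\mathcal A}$, where $\mathcal A\subseteq\{1,\dots,d\}$ and $|\mathcal A|\ge\eta d$, whose coordinates in $\mathcal A$ form the identity matrix. Choosing $\mathcal A$ from a largest minor makes all entries at most $1$ in absolute value.

For every $i$ and every $a\in\mathcal A$, serve one user with home $(i,a)$ and $b_k\in\mathcal U$. Give it the beamformer $u_az^i/\sqrt{dN}$. The total power is at most $1$.

For all served users and all these beams, the first term of (10) vanishes. The second term vanishes unless the beam is the user's own. Hence a served user with home at level $j$ has $\gamma_k=A_j^2/(dN)\ge A_j$. Each level $j\ge1$ contains $C_j/2$ indices $i$, so (11) gives

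$$\mathrm{OPT}\ge\tfrac12\eta\,\ell\,d\,\Phi.\tag{12}$$

**Unsatisfiable case.** Take any feasible beamformers, and let $\mathcal S=\{k:\gamma_k\ge4K\}$. The other users contribute at most $K\ln(1+4K)\le\Phi$. We may assume $\mathcal S\ne\emptyset$.

Let $\mathcal T_j$ be the set of users $k\in\mathcal S$ for which some $p$ of degree less than $C_j$ satisfies

$$g_k(p)=1,\qquad g_l(p)=0\quad\forall l\in\mathcal S\setminus\{k\}.\tag{13}$$

If such a $p$ exists, it can be chosen rational. Let $m_j$ be the number of antennas of level at most $j$ that are homes of users in $\mathcal S$.

*Step 1: From rates to ranks.* Let $W$ have the columns $w_k$, $k\in\mathcal S$, so that $\|W\|\le1$. Write

$$[h_k^Hw_l]_{k,l\in\mathcal S}=\mathrm{diag}(h_k^Hw_k)(I+E).$$

Each row of $E$ has squared norm at most $1/(4K)$, so $\|E\|\le1/2$. Let $x_k$ be the column of $W(I+E)^{-1}$ indexed by $k$. Then $\|x_k\|\le2$ and $h_k^Hx_k=h_k^Hw_k$, while $h_l^Hx_k=0$ for the other $l\in\mathcal S$. In particular, $\mathcal T_\ell=\mathcal S$.

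Fix $k\in\mathcal S$, and let $j$ be least with $k\in\mathcal T_j$. On the columns of level less than $j$, row $k$ of $G$ is a combination of the other rows in $\mathcal S$. By Cramer's rule, there are integers $c_l$ with $|c_l|\le\Theta$ and $c_k\ne0$ such that $\sum_{l\in\mathcal S}c_lg_l$ vanishes on those columns. For $j=0$, simply use $g_k$. Evaluating at $Dx_k$ gives

$$|h_k^Hw_k|\le\Big|\sum_{l\in\mathcal S}c_lg_l(Dx_k)\Big|\le2\Theta^4A_j.$$

Hence $R_k\le3\ln A_j$. By (11),

$$\sum_kR_k\le\Phi+3\Phi\sum_{j=0}^\ell\frac{|\mathcal T_j|}{C_j}.\tag{14}$$

*Step 2: A telescoping bound.* Let $f(C)$ be the rank of the functionals $p\mapsto b_k^Tp(\zeta_k)$, $k\in\mathcal S$, on polynomials of degree less than $C$. Fix $j$, and let $f'(C)$ be the corresponding rank for $\mathcal S\setminus\mathcal T_j$.

Choose one solution of (13) for each $k\in\mathcal T_j$. These solutions span a space of dimension $|\mathcal T_j|$. Setting the $m_j$ home coordinates to zero leaves a subspace of dimension at least $|\mathcal T_j|-m_j$. On this subspace, $g_k(p)=b_k^Tp(\zeta_k)$ for every $k\in\mathcal S$. The functionals of $\mathcal S\setminus\mathcal T_j$ vanish there, while those of $\mathcal T_j$ have no common nonzero root there. Thus

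$$f'(C_j)\le f(C_j)-|\mathcal T_j|+m_j.$$

In the matrix of these functionals, the columns of degrees $C,\dots,2C-1$ are obtained from those of degrees $0,\dots,C-1$ by multiplying row $k$ by $\zeta_k^C$. So $f'(2C)\le2f'(C)$, and

$$f(C_{j+1})\le2f'(C_j)+|\mathcal T_j|\le2f(C_j)-|\mathcal T_j|+2m_j.$$

Equivalently,

$$\frac{|\mathcal T_j|}{C_j}\le2\Big(\frac{f(C_j)}{C_j}-\frac{f(C_{j+1})}{C_{j+1}}\Big)+\frac{2m_j}{C_j}.$$

Let $j_0$ be least with $\mathcal T_{j_0}\ne\emptyset$. Summing over $j\ge j_0$ and using $f(C)\le dC$ yields

$$\sum_{j=0}^\ell\frac{|\mathcal T_j|}{C_j}\le2d+2\sum_{j=j_0}^\ell\frac{m_j}{C_j}.\tag{15}$$

*Step 3: Few homes are used.* Take $k_0\in\mathcal T_{j_0}$ and a rational solution $p$ of (13) of degree less than $C_{j_0}$. Scale $p$ to have coprime integer coefficients. Some coefficient vector $u$ of $p$ is then nonzero modulo $q$.

Call a list *good* if none of its vectors is orthogonal to $u$ modulo $q$. By Lemma 5, at most $\delta M$ lists are not good. Let $\mathcal S'$ consist of the users in $\mathcal S\setminus\{k_0\}$ whose list is good and whose home has level greater than $j_0$. For these users the second term of (10) is zero, so $b_k^Tp(\zeta_k)=0$.

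Suppose that $n_\sigma\ge1$ users of $\mathcal S'$ share the entry number $\sigma$, with vector $b$. The integer polynomial $b^Tp(z)$ has $n_\sigma$ distinct integer roots, all congruent to $\sigma$ modulo $q$. Its reduction modulo $q$ is therefore divisible by $(z-\sigma)^{n_\sigma}$. This reduction is nonzero because the list is good. It belongs to the space $\mathcal P\subset\mathbb F_q[z]$ spanned by the $d$ coordinates of $p$.

For a basis $\psi_1,\dots,\psi_t$ of $\mathcal P$, where $t\le d$, consider the Wronskian $\det[\psi_a^{(i-1)}]_{i,a=1}^t$. It has the following properties.

- A change of basis multiplies it by a nonzero constant, and its degree is less than $dC_{j_0}$.
- It is nonzero. For a monic basis with distinct degrees, its leading coefficient is the Vandermonde determinant of these degrees, all of which are less than $q$.
- It vanishes at $\sigma$ to order at least $n_\sigma-(d-1)$. To see this, choose a basis containing the reduction of $b^Tp(z)$.

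The $C_0$ entry numbers are distinct modulo $q$. Counting roots gives

$$|\mathcal S'|=\sum_\sigma n_\sigma<dC_{j_0}+(d-1)C_0\le2dC_{j_0}.$$

Now let $j\ge j_0$. Each home counted by $m_j$ has level at most $j_0$, or belongs to a user in $\mathcal S'\cup\{k_0\}$, or has a list that is not good. Since $M$ divides $C_j$,

$$m_j\le3dC_{j_0}+\delta dC_j.$$

Therefore $\sum_{j\ge j_0}m_j/C_j\le6d+\delta(\ell+1)d\le(6+4/\eta)d$. With (14) and (15), this gives

$$\mathrm{OPT}\le(43+24/\eta)\,d\,\Phi.\tag{16}$$

The ratio between (12) and (16) is $\Omega(\ell)=\Omega(\log n)$. Lemma 1 transfers the gap to problem (2). ∎

**Remark 2.** Theorem 2 is tight without any complexity assumption. In the construction, take $d=C_0=1$, $K=N=2^\ell$ and $g_k(p)=p(k)$, with no home term. Steps 1 and 2 apply with $m_j=0$, so every linear solution has sum rate at most $7\Phi$.

On the other hand, $G$ is a nonsingular integer matrix. By uplink–downlink duality [9], the sum capacity is at least

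$$\ln\det(I+GD^2G^T/N)\ge\ell\Phi-N\ln N.$$

The ratio is $\Omega(\ell)$, and $\log L=\Theta(\ell)$.

### B. Hardness with Polynomially Bounded Data

The instances above have very large SNR. For equal weights, Theorem 1 shows that this is necessary. With unequal weights, hardness beyond every constant already occurs at polynomial SNR.

**Theorem 4.** *Approximating problem (1) or (2) within any constant factor is NP-hard, even for one BS, $r=1$, and integer data bounded by a fixed polynomial in $N$.*

*Proof:* By the PCP theorem [23], for some $\eta>0$ it is NP-hard to distinguish satisfiable 3-SAT formulas from those in which every assignment violates at least an $\eta$ fraction of the clauses. Let the formula have $m$ clauses and $\nu\le3m$ variables.

Fix an integer $J$. Choose constants $\delta=1/J$ and $\ell\ge2$ with $(1-\delta\eta)^\ell\le\delta/2$, and put $H=2J\,3^{\ell J}$. Asymptotic notation below refers to $m\to\infty$.

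**Construction.** A *block* consists of $\nu+1$ antennas with coordinates $x_0,\dots,x_\nu$. On a block, the *form* of the positive literal of variable $v$ is $x_0-x_v$. The form of the negative literal is $x_0+x_v$.

The blocks are arranged in levels $1,\dots,J$. A *table* for level $j$ specifies $\ell$ triples for each earlier level. Each triple consists of a block of that earlier level, a clause, and a multiplier in $\{1,\dots,H\}$. Level $j$ has one block for each table, so the numbers of blocks are

$$c_1=1,\qquad c_j=\prod_{i<j}(c_imH)^\ell.$$

These numbers are polynomial in $m$. The levels before $j$ contain $o(c_j)$ antennas in total.

A block has one user for each choice of a literal from the clause of each triple in its table. The channel of this user is the coordinate $x_0$ of its own block, plus $N^4$ times the sum over the triples of the multiplier times the chosen form on the named block. Its weight is $1/c_j$; multiplying all weights by $c_J$ makes them integers.

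The power budget is $N^2$. We have $K=O(N)$, and $L\le11\ln N$ for large $m$.

**Satisfiable case.** Let $x\in\{\pm1\}^\nu$ encode a satisfying assignment. In each block, serve one user whose literals are all true, using the beam $\sqrt N(1,x)$ on that block. There is no interference, so $\mathrm{OPT}\ge J\ln N$.

**Unsatisfiable case.** Fix feasible beamformers. Call a block *live* if the power on its coordinate $x_0$ exceeds $1/N$. Call it *jammed* if all its users have $T_k\ge N^3$.

For each live block, choose a beam with $|x_0|^2\ge1/(NK)$ on that block. Declare variable $v$ true if $\mathrm{Re}(x_v/x_0)>0$. On this beam, the form of every false literal has modulus at least $|x_0|$.

Let $j_0$ be the first level, if any, in which at least a $\delta$ fraction of the blocks are live. Consider a uniformly random table for a later level. With probability at least $1-\delta/2$, some triple names a live block of level $j_0$ and a clause violated by that block's assignment. Fix everything except the multiplier of the first such triple.

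For each of the at most $3^{\ell J}$ choices of literals, at most one multiplier makes the sum of forms on the chosen beam smaller than $|x_0|/2$ in modulus. For any other multiplier, the user receives this beam with amplitude at least $N^4/(2\sqrt{NK})-N\ge N^{3/2}$. Hence the block is jammed with probability at least $1-\delta$.

It follows that every level $j\ne j_0$ has at most $\delta c_j$ blocks that are live and not jammed. By (5), the sum of $y_k$ over the users of the live, unjammed blocks of any level $j$ is at most the number of these blocks plus $o(c_j)$.

Consider a user in any other block of level $j$. Write $h_k=e+h_k'$, where $e$ selects its own coordinate $x_0$ and $h_k'$ is supported on earlier levels. Then $e^HXe\le(1+T_k)/N$, and therefore $h_k'^HXh_k'\le4(1+T_k)$. Thus

$$y_k\le\frac2N\,\frac{|e^Hw_k|^2}{e^HXe}+8\,\frac{|h_k'^Hw_k|^2}{h_k'^HXh_k'}.$$

By (5), these terms sum to $o(c_j)$ over the level. Using (3),

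$$\mathrm{OPT}\le L\,(1+\delta J+o(1))\le23\ln N.$$

The gap is at least $J/23$, and $J$ was arbitrary. ∎

**Remark 3.** Data sharing is essential in Theorem 1, as the standard independent set reduction shows (cf. [4]). Given a graph on $K$ vertices, take single-antenna CoBF links with unit direct gains, budgets and noise powers. Let the cross gain be $2K$ on edges and $0$ elsewhere.

Then $\gamma_k\le1$, and adjacent users satisfy $\gamma_k\gamma_l\le(2K)^{-2}$. So the users with $\gamma_k>1/(2K)$ form an independent set. The optimal sum rate is therefore within $1/2$ of $\ln2$ times the independence number. By [25], a ratio $K^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$. The proof of Lemma 1 also applies to independently fading links, so the same holds for the outage constrained problem of [1].

## V. Conclusions

Unless P = NP, the best polynomial-time approximation ratio for weighted SRM in the cooperative multiuser downlink is $\Theta(\log n)$. This holds with perfect CSI, and under outage constraints when the covariance rank is bounded. For equal weights, efficiently computable beamformers come within a factor $O(\log\log\Gamma)$ of the sum capacity on every channel, and linear beamforming cannot do better in general. The sharp constants and the optimal dependence on the covariance rank remain open.

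## Appendix A: Proof of Lemma 1

The received signal power $S$ is exponential with mean $s_k$. The interference power $Y$ is a sum of independent exponential variables with means $\mu_i$, whose total we call $\bar Y$. We do not need $S$ and $Y$ to be independent.

We have $\Pr\{S<\epsilon_ks_k/2\}\le\epsilon_k/2$. Markov's inequality gives $\Pr\{1+Y>2(1+\bar Y)/\epsilon_k\}\le\epsilon_k/2$. Hence

$$R_k^{\rm out}\ge\ln(1+\epsilon_k^2\gamma_k/4)\ge(\epsilon_0^2/4)R_k.$$

Conversely, $\Pr\{S>10s_k\}\le0.1$. If $\bar Y>0$, then

$$\Pr\{Y<\bar Y/10\}\le e\,\mathbb E\,e^{-10Y/\bar Y}=e\prod_i(1+10\mu_i/\bar Y)^{-1}\le e/10.$$

So $S/(1+Y)\le100\gamma_k$ with probability greater than $1/2$. Therefore $R_k^{\rm out}\le\ln(1+100\gamma_k)\le100R_k$. ∎

## Appendix B: Proof of Lemma 3

We use the following form of restricted invertibility.

**Fact** [17, Theorem 2]. *Let $V\ne0$ have $m$ columns, $\|V\|\le1$ and $\|V\|_F^2=f$. One can find in deterministic polynomial time a set $\mathcal T$ of at least $f/8$ columns with $V_{\mathcal T}^HV_{\mathcal T}\succeq\frac f{4m}I$.*

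The cited theorem, with parameter $1/2$, gives $\lfloor f/4\rfloor$ columns. If $f<4$, take a longest column instead. The theorem is stated over $\mathbb R$, and its proof is unchanged over $\mathbb C$.

If $\mathrm{Tr}\,F_k\le1$ for all $k$, take $\mathcal E=\{0\}$ and $\mathcal T=\emptyset$. Otherwise solve

$$\mu=\min\{\mathrm{Tr}(I-Y):\ 0\preceq Y\preceq I,\ \mathrm{Tr}(F_kY)\le1/2\ \ \forall k\},$$

which has $\mu>0$. Let $\mathcal E$ be spanned by the eigenvectors of an optimal $Y$ with eigenvalues below $1/2$. Then $\dim\mathcal E\le2\mu$ and $\Pi\preceq2Y$, which proves property 1.

For $x\ge0$, put $A=\sum_kx_kF_k$ and $f=\sum_i\min\{1,\lambda_i(A)\}$. The point $Y=0$ satisfies the trace constraints strictly. Lagrange duality therefore gives an $x\ne0$ with

$$\mu=f-\tfrac12\sum_kx_k.$$

Round each $x_k$ up to a multiple of $\theta=\sum_kx_k/K$. This at most doubles $\sum_kx_k$ and does not decrease $f$. For the rounded values,

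$$\dim\mathcal E\le2f,\qquad\sum_kx_k\le4f.$$

Let $C$ have the eigenvectors of $A$ and the eigenvalues $\max\{1,\lambda_i(A)\}^{-1/2}$. Since $\|C\|\le1$, beamformers for the matrices $CF_kC$ yield beamformers for the $F_k$ after multiplication by $C$. We may thus assume

$$\sum_kx_kF_k\preceq I,\qquad\sum_kx_k\mathrm{Tr}\,F_k=f.$$

**Case $r=1$.** Write $F_k=v_kv_k^H$. Apply the Fact to the matrix having $x_k/\theta$ copies of the column $\sqrt\theta v_k$ for each $k$. This matrix has at most $2K$ columns. The selected columns are linearly independent, so they belong to distinct users.

We obtain $|\mathcal T|\ge f/8$, and the matrix $V=[v_k]_{k\in\mathcal T}$ satisfies $V^HV\succeq I/16$. The columns of $\frac14V(V^HV)^{-1}$ have properties 2 and 3.

**Case $r>1$.** The users with $\mathrm{Tr}\,F_k<1/8$ contribute at most $f/2$ to $\sum_kx_k\mathrm{Tr}\,F_k$. From the other users, draw $m=\lceil f/(8r)\rceil$ independent samples, with probabilities proportional to $x_k\mathrm{Tr}\,F_k$. Each sample satisfies

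$$\mathbb E[F_k/\mathrm{Tr}\,F_k]\preceq(2/f)I.$$

For a given sample, the ranges of the other samples span a space of dimension at most $r(m-1)\le f/8$. The expected fraction of its trace in this space is at most $1/4$. Call the sample *good* if this fraction is at most $1/2$.

Each sample is good with probability at least $1/2$. So with probability at least $1/3$ there are $m'\ge m/4$ good samples. Repeat the sampling until this happens.

Good samples are distinct users. Each has a unit vector $u_k$, orthogonal to the ranges of all other samples, with $u_k^HF_ku_k\ge1/(16r)$. Let $U$ have these $m'$ vectors as its columns.

Since $\mathrm{Tr}(U^HU)=m'$, at least $m'/2$ eigenvalues of $U^HU$ are at most $2$. Let $P$ be the projection onto the corresponding eigenvectors. The Fact, applied to $P$, gives a set $\mathcal T$ with $|\mathcal T|\ge m'/16$ and $P_{\mathcal T\mathcal T}\succeq I/8$. With $P_{\mathcal T}$ denoting the selected columns of $P$, set

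$$W=\tfrac14\,U\,P_{\mathcal T}\,P_{\mathcal T\mathcal T}^{-1}.$$

Then $W^HW\preceq\frac18P_{\mathcal T\mathcal T}^{-1}\preceq I$. The rows of $P_{\mathcal T}P_{\mathcal T\mathcal T}^{-1}$ indexed by $\mathcal T$ form the identity matrix. Hence the columns of $W$ satisfy $F_kw_k=F_ku_k/4$, and $F_kw_l=0$ for distinct $k,l\in\mathcal T$. This gives property 3. Finally,

$$|\mathcal T|\ge\frac f{512r}\ge\frac{\dim\mathcal E}{1024r},$$

which completes property 2. ∎

## Appendix C: Proof of Lemma 5

By [23], [24], there is a constant $\kappa>0$ for which the following is NP-hard. Given a graph of bounded degree and an integer $t$, distinguish a minimum vertex cover of size at most $t$ from one of size at least $(1+\kappa)t$.

We may assume that $t$ is large, that no vertex is isolated, and that there are $O(t)$ edges. Let the vertices be $1,\dots,\nu$. Set $d=\lfloor(1+\kappa/2)t\rfloor$ and $\ell=\lceil\log_2\nu\rceil$.

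List each edge once or twice to obtain a sequence $(e_x)_{x\in\mathbb F_\pi}$ of prime length $\pi\ge\ell$. For a small enough constant $\eta$, we have $t\le(1-\eta)d$. In the negative case, any $d$ vertices leave at least $\kappa t/2$ edges uncovered, and hence at least an $\eta$ fraction of the sequence.

Put $a_v=(1,v,\dots,v^{d-1})^T$. For each $(x,y)\in\mathbb F_\pi^2$ and each $\lambda\in\{1,\dots,\ell^22^\ell\}$, form the list of the $2^\ell$ vectors

$$\sum_{i=0}^{\ell-1}\lambda^ia_{v_i},\qquad v_i\text{ an endpoint of }e_{x+iy}.$$

There are $M=\pi^2\ell^22^\ell$ lists.

In the positive case, let $\mathcal U$ be the span of the $a_v$ over a vertex cover of size at most $t$. This subspace contains a vector from every list.

In the negative case, fix a prime $q>M$ and a nonzero $u\in\mathbb F_q^d$. The set $\mathcal X=\{v:a_v^Tu=0\}$ has fewer than $d$ elements. For uniform $(x,y)$, the $\ell$ edges $e_{x+iy}$ are pairwise independent. By Chebyshev's inequality, $\mathcal X$ covers all of them with probability at most $1/(\eta\ell)$.

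If some edge is uncovered, then every choice of endpoints makes $\sum_i\lambda^ia_{v_i}^Tu$ a nonzero polynomial in $\lambda$ of degree less than $\ell$. At most $\ell2^\ell$ values of $\lambda$ are roots of any of these polynomials, which is a $1/\ell$ fraction of all values. So the fraction of lists containing a vector orthogonal to $u$ is at most $1/(\eta\ell)+1/\ell\le\delta$. ∎
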